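\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Leb}[1]{{\mathscr L}^{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand\div{\operatorname{div}}
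\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{On the zero-noise limit from a fixed point for SDEs with $BV$ drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the zero-noise limit of an SDE started from a fixed point, when the drift is $BV$ in space, has bounded divergence and satisfies a Prodi--Serrin condition. The limiting ODE may have several solutions from almost every point. We prove that, for almost every starting time and almost every starting point, the noise selects the curve of the regular Lagrangian flow. No average over the initial datum is taken and no subsequence is extracted. The deviation from this curve is of the order of the noise and has an explicit Gaussian limit. The same holds at a prescribed starting time if the time integrability of the $BV$ norm is improved by an iterated logarithm. For the vector field of Depauw, whose $BV$ norm is of order $1/t$, we prove the opposite: along every vanishing sequence of noise intensities, the laws diverge for almost every starting point.
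\end{abstract}

\maketitle

\section{Introduction}

This paper asks which integral curve of a rough vector field is followed by a particle that starts at a given point and is perturbed by a small noise. We first say what selection means here.

\begin{definition}\label{def_select}
Let $b:[0,T]\times\T^d\to\R^d$ be Borel. An integral curve of $b$ is an absolutely continuous curve $\gamma$ with $\dot\gamma_t=b(t,\gamma_t)$ for a.e.\ $t$. The noise \emph{selects} an integral curve $\gamma$ with $\gamma_0=x$ if the solutions of
\begin{equation}\label{eqn_SDE}\tag{SDE}
X^\nu_t(x)=x+\int_0^t b(s,X^\nu_s(x))\,ds+\nu W_t ,
\end{equation}
where $W$ is a Brownian motion, satisfy $\sup_{t\le T}|X^\nu_t(x)-\gamma_t|\to0$ in probability as $\nu\downarrow0$.
\end{definition}

If $b$ is smooth, the noise selects the only integral curve from $x$, and $(X^\nu(x)-\gamma)/\nu$ converges to the Gaussian solution of the linearised equation \cite{FW}. For non-Lipschitz drifts the problem with fixed $x$ goes back to Bafico and Baldi \cite{BB82}, who treat isolated singularities in dimension one; see also \cite{DF14}. In higher dimension, results with fixed $x$ rely on a special structure, such as a gradient drift with a point singularity \cite{DM19} or a one-sided Lipschitz bound \cite{LS23}. H\"older regularity is not enough. Galeati, Giovagnini and Sorella \cite{GGS26}, refining a construction of Colombo, Crippa and Sorella \cite{CCS23}, find for every $\alpha<1$ a divergence-free $C^\alpha$ drift for which the limit fails to exist on a set of starting points of measure close to one.

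For Sobolev and $BV$ drifts with bounded divergence there is a natural candidate for the limit, the regular Lagrangian flow of DiPerna and Lions \cite{DL89} and Ambrosio \cite{Amb04}. The noisy flows converge to it \emph{in measure with respect to $x$}; see \cite{DL89,Zha13,BCC22} and the account in \cite[Section 1.2]{GGS26}. This gives convergence for almost every $x$ only along sufficiently sparse sequences $\nu_n$, because the set of exceptional starting points may move with $\nu$. For $W^{1,p}$ drifts with $p>d$ the difficulty can be avoided, as the integral curve from almost every point is unique \cite{CC21}. For $p<d$ this uniqueness fails \cite{BCDL21,PS23}, and it can fail at almost every point for a continuous divergence-free field \cite{Kum24}. In $BV$, even the logarithmic estimates of Crippa and De Lellis \cite{CDL08} are lost: Bou-Rabee and Cooperman \cite{BRC26} have disproved Bressan's mixing conjecture.

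Our starting point is the work of Pitcho \cite{Pit25}, which goes beyond Ambrosio's class by allowing the $BV$ norm to be non-integrable at $t=0$; see \cite{MPS25,Pit26} for related results. There the starting point is drawn from the Lebesgue measure, and the resulting laws are shown to converge. This applies to the vector field of Depauw \cite{Dep03}. The randomness of the starting point is used in an essential way, and \cite{Pit25} asks whether the convergence can be strengthened. We show that this randomness can be removed for $BV$ drifts, and that it cannot be removed for Depauw's field.

\subsection{Notations and conventions}
The dimension is $d\ge2$. Functions and measures on $\T^d$ are identified with periodic ones on $\R^d$, and curves are lifted to $\R^d$. We write $b_t=b(t,\cdot)$, $\Leb d$ for the Lebesgue measure and $B_r(z)$ for open balls. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ the operator norm. If $v$ is a time-dependent $BV$ field, $Dv$ is the space-time measure $Dv_t\otimes dt$. Convolutions act in space unless stated otherwise.

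\subsection{Review of SDE theory}
We assume that the drift satisfies
\begin{equation}\label{eqn_PS}
b\in L^q((0,T);L^p(\T^d;\R^d)),\qquad \frac dp+\frac2q<1 .
\end{equation}
Bounded drifts are allowed, and \eqref{eqn_PS} implies $b\in L^2((0,T)\times\T^d)$. By Krylov and R\"ockner \cite{KR05}, see also \cite{FF11}, for every $x$ and $\nu>0$ equation \eqref{eqn_SDE} has a unique strong solution with $\int_0^T|b(t,X^\nu_t(x))|^2dt<\infty$ almost surely, and its law is given by Girsanov's formula. We also assume
\begin{equation}\label{eqn_div}
K_b:=\exp\int_0^T\|\div b_t\|_{L^\infty}\,dt<\infty .
\end{equation}
Under this assumption the law of the solution is spread over the length scale $\nu$, whatever the size of the drift. We need the following conditional version of Nash's bound.

\begin{proposition}\label{prop_nash}
Assume \eqref{eqn_PS} and \eqref{eqn_div}, and let $W^{(s)}=(W_t-W_s)_{t\in[s,T]}$. There is $C_*=C_*(d,K_b)$ such that for all $x$, all $\nu>0$, all $0<s\le t\le T$ and all Borel $\Psi\ge0$,
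\begin{equation}\label{eqn_nash}
\E\,\Psi(X^\nu_t(x),W^{(s)})\le C_*(\nu^2s)^{-d/2}\;\E\int_{\R^d}\Psi(z,W^{(s)})\,dz .
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $b$ is smooth. The Fokker--Planck equation on $\R^d$ and its adjoint increase $L^1$ norms by at most the factor $K_b$, and their solutions satisfy $\frac d{dt}\|u\|_2^2\le-\nu^2\|\nabla u\|_2^2+\|\div b_t\|_\infty\|u\|_2^2$. Nash's argument \cite{Nas58} therefore bounds the density of $X^\nu_s(x)$ by $C(d,K_b)(\nu^2s)^{-d/2}$. This random variable is independent of $W^{(s)}$. For a fixed path $W^{(s)}$, the solution map from time $s$ to time $t$ is a diffeomorphism with Jacobian at least $1/K_b$. This gives \eqref{eqn_nash}.

In general, lower $p$ and $q$ so that they are finite, and let $b^n$ be space-time mollifications of $b$. Then $K_{b^n}\le K_b$. With $\omega=x+\nu W$, H\"older's inequality and \eqref{eqn_PS} give $\E\int_0^T|b^n-b|^2(t,\omega_t)\,dt\to0$. The Girsanov densities with respect to the law of $\omega$ thus converge in probability, and in $L^1$ because they have mean one. Also $\int_0^\cdot b^n(t,\omega_t)\,dt\to\int_0^\cdot b(t,\omega_t)\,dt$ uniformly in probability. Hence the joint laws of the solution and its driving noise converge weakly. The inequality of measures \eqref{eqn_nash} is preserved in the limit.
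\end{proof}

\subsection{Review of regular Lagrangian flows}
Our regularity assumption is
\begin{equation}\label{eqn_BV}
b\in L^1((0,T);BV(\T^d;\R^d)),
\end{equation}
and we write $\mu=|Db|$. We use two known theorems.

\begin{theorem}[Ambrosio \cite{Amb04}, see also \cite{AC14}]\label{thm_ambrosio}
Assume \eqref{eqn_div} and \eqref{eqn_BV}. For each $s\in[0,T)$ there is an essentially unique Borel family of integral curves $t\mapsto X_{s,t}(x)$, $t\in[s,T]$, with $X_{s,s}(x)=x$ and $(X_{s,t})_\#\Leb d\le K_b\Leb d$. Write $X_t=X_{0,t}$. For each $s$ and a.e.\ $x$, we have $X_t(x)=X_{s,t}(X_s(x))$ for all $t\ge s$. If $\psi_n$ are smooth probability densities whose supports shrink to the origin, the flows of $b*\psi_n$ started at time $s$ converge to $X_{s,\cdot}$ uniformly in time, in measure with respect to $x$.
\end{theorem}

\begin{theorem}[Alberti \cite{Alb93}]\label{thm_alberti}
If $v\in BV(\T^d;\R^d)$, the density of the singular part $D^sv$ with respect to $|D^sv|$ has rank one $|D^sv|$-almost everywhere.
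\end{theorem}

The question we address is the following.

\begin{question}\label{question}
Assume \eqref{eqn_PS}, \eqref{eqn_div} and \eqref{eqn_BV}. Does the noise select the curve $X(x)$ for almost every $x$, and at what rate?
\end{question}

\subsection{Statement of the results}
Set
\[
Z^\nu_t(x):=\frac{X^\nu_t(x)-X_t(x)}{\nu}.
\]

\begin{theorem}\label{thm_main}
Assume \eqref{eqn_PS}, \eqref{eqn_div}, \eqref{eqn_BV} and
\begin{equation}\label{eqn_H}
\int_0^T|Db_t|(\T^d)\,\Big(\log\log\frac{16\,T}{t}\Big)^{1+d/2}dt<\infty .
\end{equation}
Then the following hold for $\Leb d$-a.e.\ $x$.
\begin{enumerate}
\item The noise selects $X(x)$, and the deviation is of order $\nu$:
\[
\lim_{a\to\infty}\ \limsup_{\nu\downarrow0}\ \PP\Big(\sup_{t\le T}|Z^\nu_t(x)|>a\Big)=0 .
\]
\item The map $y\mapsto X(y)\in L^2((0,T);\R^d)$ has an approximate differential at $x$. It is a matrix-valued function $t\mapsto A_t$ of bounded variation with bounded inverse, and as $\nu\downarrow0$
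\[
Z^\nu_t(x)\longrightarrow A_t\int_0^tA_s^{-1}\,dW_s\qquad\text{in }L^2((0,T);\R^d),\text{ in probability.}
\]
\end{enumerate}
\end{theorem}

Condition \eqref{eqn_H} holds if $b\in L^r((0,T);BV)$ for some $r>1$, and in particular for all autonomous $BV$ fields. It only concerns the starting time, and it is automatically satisfied at almost every starting time.

\begin{corollary}\label{cor_main}
Assume only \eqref{eqn_PS}, \eqref{eqn_div} and \eqref{eqn_BV}.
\begin{enumerate}
\item For a.e.\ $s\in(0,T)$, the conclusions of Theorem \ref{thm_main} hold for the equation started at time $s$.
\item Let $\theta_0\in L^\infty(\T^d)$, and let $\theta^\nu$ solve $\partial_t\theta^\nu+b\cdot\nabla\theta^\nu=\frac{\nu^2}2\Delta\theta^\nu$ with datum $\theta_0$, its pointwise values being given by the Feynman--Kac formula. Let $\theta$ be the bounded solution for $\nu=0$. For a.e.\ $t$, we have $\lim_{\nu\downarrow0}\theta^\nu(t,x)=\theta(t,x)$ for a.e.\ $x$.
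\end{enumerate}
\end{corollary}

To our knowledge, these statements are new already for bounded divergence-free fields in $L^\infty_tW^{1,p}_x$ with $1<p<d$. The convergence in Theorem \ref{thm_main}(ii) cannot be uniform in time: for $b(x)=(1,\sgn\sin2\pi x_1)$ the limit jumps whenever $X(x)$ crosses a discontinuity of $b$.

By \cite{GGS26}, one spatial derivative cannot be replaced by any H\"older exponent below one. Our second theorem shows that integrability in time cannot be replaced by weak integrability. Let $b_{DP}$ be Depauw's vector field on $[0,1/2]\times\T^2$, recalled in Section \ref{sec_depauw}. It is bounded and divergence-free, and $|D(b_{DP})_t|(\T^2)\le C/t$.

\begin{theorem}\label{thm_depauw}
Let $b=b_{DP}$ and let $\nu_n\downarrow0$ be any sequence. For $\Leb2$-a.e.\ $x$, the laws of $X^{\nu_n}_{1/2}(x)$ on $\T^2$ do not converge.
\end{theorem}

So the convergence proved in \cite{Pit25} cannot be improved to convergence for almost every starting point, even along a subsequence. The measures obtained there by disintegrating the limit at the initial time are not limits of the laws of $X^\nu(x)$. The obstruction is confined to the singular time: Corollary \ref{cor_main}(i), applied on each interval $[1/n,T]$, covers the class of \cite{Pit25} from almost every positive starting time.

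We do not know whether \eqref{eqn_H} can be dropped at a prescribed starting time. It would also be interesting to treat the fractional Brownian noises of \cite{GGS26}, for which we have no substitute for Proposition \ref{prop_nash}.

\subsection{Our argument and organisation of this paper}
We do not estimate the set of exceptional starting points for each $\nu$. We remove a single small set, chosen independently of the noise, and show that around each remaining trajectory the flow is well behaved at all scales at once. This is done in Section \ref{sec_tubes} by a stopping-scale argument for tubes around mollified trajectories. Such tubes were used by Vasseur \cite{Vas10}, and a covering lemma for them was proved by Yang \cite{Yan22} under a condition on the maximal function of the gradient. To handle the singular part of $Db$ we use anisotropic kernels, as Bouchut \cite{Bou01} and Ambrosio \cite{Amb04} do. The outcome includes a Lusin--Lipschitz estimate. Estimates of this kind originate in \cite{ALM05,CDL08} for $W^{1,p}$ fields with $p>1$, and in \cite{BM21} for planar autonomous $BV$ fields. For general $BV$ fields, Bianchini and De Nitti \cite{BDN22} prove differentiability in measure, with a derivative of bounded variation in time; our matrix $A$ coincides with theirs. These results do not give the control on tubes that we need, so Section \ref{sec_tubes} relies only on Theorems \ref{thm_ambrosio} and \ref{thm_alberti}.

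In Section \ref{sec_noise} we prove Theorem \ref{thm_main}. By Proposition \ref{prop_nash}, the noisy particle sees only averages of the drift at scale $\nu$, and these are controlled in the tube. In the Lagrangian coordinates of a flow mollified at a scale much smaller than $\nu$, its motion is then a stochastic integral up to a small error. Near $t=0$ the bound \eqref{eqn_nash} degenerates. This initial layer needs a separate argument over infinitely many time scales, and it is the only place where \eqref{eqn_H} is used.

In Section \ref{sec_depauw} we prove Theorem \ref{thm_depauw}. The noise starts to blur Depauw's chessboards only at times of order $\nu^2$, and it has too little time left to erase them.

\section{Tubes around the regular Lagrangian flow}\label{sec_tubes}
This section is deterministic.

\subsection{A covering lemma}\label{subsec_cover}
Fix a smooth probability density $\phi$ supported in $B_1(0)$, and let $\phi_r=r^{-d}\phi(\cdot/r)$ and $v^r=v*\phi_r$. By Poincar\'e's inequality there is $c_0=c_0(d)$ such that for $v\in BV_{loc}(\R^d;\R^d)$
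\begin{equation}\label{eqn_moll}
|\nabla v^r(z)|+r^{-1}|v^r(z)-v^{r/4}(z)|\le c_0\,r^{-d}|Dv|(B_r(z)).
\end{equation}
Put $\lambda=1/(100c_0)$.

Let $I$ be a compact interval, and let $v\in L^1(I;BV_{loc}(\R^d;\R^d))$ be periodic with respect to some lattice. Fix $r_0>0$ and set $r_k=4^{-k}r_0$. Let $Y^k(y)$ be the integral curve of $v^{r_k}$ that equals $y$ at the left endpoint of $I$, and define the tube
\[
\cT_k(y)=\{(t,z)\in I\times\R^d:\ |z-Y^k_t(y)|<10r_k\}.
\]
We call $y$ \emph{regular at level $k$} if $|Dv|(\cT_k(y))\le\lambda r_k^d$, and \emph{regular} if this holds for every $k\ge0$. By Fatou's lemma these are closed conditions.

\begin{lemma}\label{lem_level}
Let $y$ be regular at level $k$.
\begin{enumerate}
\item If $\zeta$ is an integral curve of $v^{r_k}$ with $\inf_I|\zeta-Y^k(y)|\le8r_k$, then
\[
\sup_I|\zeta-Y^k(y)|\le\tfrac98\inf_I|\zeta-Y^k(y)|\qquad\text{and}\qquad\int_I|\nabla v^{r_k}(t,\zeta_t)|\,dt\le\tfrac1{100}.
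\]
\item $\sup_I|Y^{k+1}(y)-Y^k(y)|\le r_k/50$.
\end{enumerate}
\end{lemma}

\begin{proof}
Within distance $9r_k$ of $Y^k_t(y)$, the left side of \eqref{eqn_moll} with $r=r_k$ is at most $\beta(t)=c_0r_k^{-d}|Dv_t|(B_{10r_k}(Y^k_t(y)))$, and $\int_I\beta\le1/100$. Since $e^{1/100}<9/8$, Gronwall's lemma, run forwards and backwards from a time at which the distance is minimal, gives (i). For (ii), the distance $\delta_t$ between the two curves starts at $0$ and satisfies $\dot\delta\le\beta(r_k+\delta)$ while $\delta\le9r_k$. So $\delta\le(e^{1/100}-1)r_k\le r_k/50$.
\end{proof}

Summing (ii), if $y$ is regular at the levels $k,\dots,l-1$, then
\begin{equation}\label{eqn_nested}
\sup_I|Y^l(y)-Y^k(y)|\le r_k/25 .
\end{equation}

\begin{lemma}\label{lem_cover}
Let $E\subset\R^d$ be a bounded Borel set whose points are regular at level $0$, and let $U$ be a Borel set with $\cT_0(y)\subset I\times U$ for $y\in E$. Suppose that $|Dv|\le K\Leb{d+1}+\sigma$ on $I\times U$, where $\sigma$ is a positive measure and $K|I|\Leb d(B_{10}(0))\le\lambda/2$. Then
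\[
\Leb d(\{y\in E:\ y\text{ is not regular}\})\le C(d)\,\sigma(I\times U).
\]
\end{lemma}

\begin{proof}
For a non-regular $y\in E$, let $k(y)\ge1$ be the first level at which regularity fails, and write $r(y)=r_{k(y)}$ and $\cT(y)=\cT_{k(y)}(y)$. By \eqref{eqn_nested}, $\cT(y)\subset\cT_0(y)$. The assumption on $K$ then gives $\sigma(\cT(y))\ge\frac\lambda2r(y)^d$.

Suppose that $\cT(y)$ meets $\cT(y')$, with $k(y)\le k(y')$, and put $k=k(y)-1$. By \eqref{eqn_nested}, at a time of intersection
\[
|Y^k_t(y)-Y^k_t(y')|\le10r(y)+10r(y')+\tfrac2{25}r_k\le8r_k .
\]
As $y$ is regular at level $k$, Lemma \ref{lem_level}(i) yields $|y-y'|\le9r_k=36r(y)$.

By Vitali's lemma there are non-regular points $y_i$ such that the closed balls of centre $y_i$ and radius $36r(y_i)$ are disjoint, and their fivefold dilates cover all non-regular points of $E$. By the previous paragraph the tubes $\cT(y_i)$ are disjoint. Hence $\sum_ir(y_i)^d\le\frac2\lambda\sigma(I\times U)$.
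\end{proof}

If $y$ is regular, \eqref{eqn_nested} shows that $Y^k(y)$ converges uniformly to a curve $\gamma(y)$, with $\sup_I|Y^k(y)-\gamma(y)|\le r_k/25$.

\begin{lemma}\label{lem_regular}
Let $y$ and $y'$ be regular and let $k\ge0$.
\begin{enumerate}
\item $|Dv|(\{(t,z)\in I\times\R^d:|z-\gamma_t(y)|<r_k\})\le\lambda r_k^d$.
\item If $m:=\inf_I|\gamma(y)-\gamma(y')|\le r_0$, then $\sup_I|\gamma(y)-\gamma(y')|\le8m$.
\item An integral curve $\zeta$ of $v^{r_k}$ that starts within $r_k$ of $y$ stays within $2r_k$ of $\gamma(y)$, and $\int_I|\nabla v^{r_k}(t,\zeta_t)|\,dt\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set in (i) lies in $\cT_k(y)$, and (iii) follows from Lemma \ref{lem_level}(i). For (ii), whenever $m\le r_k$ the same lemma gives
\[
\sup_I|\gamma(y)-\gamma(y')|\le\tfrac98\big(r_k+\tfrac2{25}r_k\big)+\tfrac2{25}r_k\le2r_k .
\]
Take the largest such $k$, or let $k\to\infty$ if $m=0$.
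\end{proof}

\subsection{Shadowing by mollified flows}
We return to the field $b$, and set
\[
\cN(x,r)=\{(t,z)\in[0,T]\times\R^d:\ |z-X_t(x)|<r\}.
\]

\begin{proposition}\label{prop_shadow}
Assume \eqref{eqn_div} and \eqref{eqn_BV}, and let $\e>0$. There are a Borel set $F\subset[0,1)^d$ with $\Leb d(F)\ge1-\e$ and constants $L\ge1$, $\bar\rho\in(0,1)$ such that the following hold for each $x\in F$.
\begin{enumerate}
\item $\sup_t|X_t(x)|\le L$, and $\mu(\cN(x,r))\le Lr^d$ for $r\le\bar\rho$.
\item If $x'\in F$ and $m:=\inf_t|X_t(x)-X_t(x')|\le\bar\rho$, then $\sup_t|X_t(x)-X_t(x')|\le Lm$.
\item For each $\rho\in(0,\bar\rho]$ there is a field $b^\rho_t=b_t*\psi^\rho_t$, depending on $x$, where $\psi^\rho_t$ is a smooth probability density supported in $B_{L\rho}(0)$ and piecewise constant in $t$, with the following property. If $x'\in F$, $|x'-x|\le\bar\rho$ and $|y-x'|\le\rho$, then the flow $Y^\rho$ of $b^\rho$ satisfies
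\[
\sup_t|Y^\rho_t(y)-X_t(x')|\le L\rho,\qquad\int_0^T|\nabla b^\rho(t,Y^\rho_t(y))|\,dt\le L .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1.} (Linear changes of variables) Fix $\delta\in(0,1)$ and let $\kappa=\delta^{-1/2}$. Write $Db=\nabla b\,\Leb{d+1}+M\mu^s$, where $\mu^s$ is the singular part of $\mu$. By Theorem \ref{thm_alberti}, $M=\xi\otimes\xi'$ with unit vectors $\xi,\xi'$, $\mu^s$-almost everywhere. These vectors are orthogonal, because $\div b$ has no singular part. Let $P$ multiply $\xi$ by $1/\kappa$, multiply $\xi'$ by $\kappa$, and fix the vectors orthogonal to both. Then $PMP^{-1}=\delta M$. By compactness there is a finite set $\mathcal P$ of matrices with $\det P=1$ and $\|P\|,\|P^{-1}\|\le\kappa$, such that every $M$ of this form satisfies $|PMP^{-1}|<2\delta$ for some $P\in\mathcal P$.

Choose disjoint compact sets $C_P\subset[0,T]\times\T^d$, $P\in\mathcal P$, with $|PMP^{-1}|<2\delta$ on $C_P$, such that the complement $O$ of their union has $\mu^s(O)\le\delta^2$. Choose $K$ with $\int_0^T\int_{\T^d}(\kappa^2|\nabla b|-K)^+\le\delta$, and set
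\[
\sigma=(\kappa^2|\nabla b|-K)^+\Leb{d+1}+2\delta\mu^s+\kappa^2\one_O\,\mu^s .
\]
The mass of $\sigma$ on $[0,T]\times\T^d$ is at most $2\delta(1+\mu([0,T]\times\T^d))$, and
\begin{equation}\label{eqn_dom}
|P\,Db\,P^{-1}|\le K\Leb{d+1}+\sigma\qquad\text{on }C_P\cup O .
\end{equation}

\medskip
\textbf{Step 2.} (The set $F$) Tile $\R^d$ by half-open cubes $Q$ of side $h=1/n$, and write $aQ$ for the concentric dilate. Take $h$ so small that each set $I\times9Q$ with $|I|\le h$ meets at most one of the sets $C_P$. Let $r_0=h/(20\kappa)$ and $\phi^P_r(z)=\phi_r(Pz)$. Divide $[0,T]$ into intervals $I_j=[t_{j-1},t_j]$, $1\le j\le N$, of length at most $h$ and so short that, for all $P\in\mathcal P$,
\begin{equation}\label{eqn_short}
K|I_j|\Leb d(B_{10}(0))\le\frac\lambda2,\qquad\kappa^2\mu(I_j\times\T^d)\le\lambda r_0^d,\qquad\int_{I_j}\|b_t*\phi^P_{r_0}\|_\infty\,dt\le\frac h2 .
\end{equation}
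For each $j$ and $Q$ choose $P_{j,Q}\in\mathcal P$, periodically in $Q$, such that \eqref{eqn_dom} with $P=P_{j,Q}$ holds on $I_j\times9Q$.

Given $j$ and $P$, we apply Section \ref{subsec_cover} on $I_j$ to $v(t,z)=Pb(t,P^{-1}z)$. The measure $Dv$ is the image of $P\,Db\,P^{-1}$ under $z\mapsto Pz$, and $v^r$ corresponds to $b*\phi^P_r$. Call $y$ \emph{$(j,P)$-regular} if $Py$ is regular for $v$ and $P^{-1}\gamma_t(Py)=X_{t_{j-1},t}(y)$ on $I_j$. By the last assertion of Theorem \ref{thm_ambrosio}, the second requirement discards only a null set.

In the original variables, a tube of level $0$ has radius at most $10\kappa r_0=h/2$. By \eqref{eqn_short}, every point is regular at level $0$, and the tubes of level $0$ issued from $7Q$ lie in $I_j\times9Q$. Lemma \ref{lem_cover} shows that the points of $7Q$ which are not $(j,P_{j,Q})$-regular form a set of measure at most $C(d)\sigma(I_j\times9Q)$. Let $E_j$ be the union of these sets over $Q$. Each point lies in $9^d$ of the cubes $9Q$, so
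\[
\sum_j\Leb d(E_j\cap[0,1)^d)\le9^dC(d)\,\sigma([0,T]\times\T^d).
\]
Let $F$ be the set of $x\in[0,1)^d$ such that, for every $j$, we have $X_{t_{j-1}}(x)\notin E_j$ and $X_t(x)=X_{t_{j-1},t}(X_{t_{j-1}}(x))$ on $I_j$. By the compression bound in Theorem \ref{thm_ambrosio}, $\Leb d(F)\ge1-\e$ if $\delta$ is small enough. During $I_j$, a trajectory issued from $F$ stays within $h/2+\kappa r_0/25\le h$ of its position at time $t_{j-1}$. In particular these trajectories are uniformly bounded.

\medskip
\textbf{Step 3.} (Conclusion) Put $\Gamma=8\kappa^2$ and $\bar\rho=r_0/(\kappa\Gamma^N)$. Fix $x\in F$, let $Q_j$ be the cube containing $X_{t_{j-1}}(x)$, and let $P_j=P_{j,Q_j}$. If $x'\in F$ and $X(x')$ comes within $h$ of $X(x)$ during $I_j$, then $X_{t_{j-1}}(x')\in7Q_j$. In that case both $X_{t_{j-1}}(x)$ and $X_{t_{j-1}}(x')$ are $(j,P_j)$-regular.

For (i), take $k$ with $r_{k+1}<\kappa r\le r_k$. Lemma \ref{lem_regular}(i) on each $I_j$ gives $\mu(\cN(x,r))\le N\kappa^2\lambda(4\kappa r)^d$.

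For (ii), Lemma \ref{lem_regular}(ii) shows that the supremum of $|X(x)-X(x')|$ over $I_j$ is at most $\Gamma$ times its infimum over $I_j$, provided that this infimum is at most $r_0/\kappa$. Iterating forwards and backwards in $j$ gives (ii) with the constant $\Gamma^N$.

For (iii), choose $k_j$ with $r_{k_j+1}<\kappa\Gamma^{j-1}\rho\le r_{k_j}$, and let $\psi^\rho_t=\phi^{P_j}_{r_{k_j}}$ for $t\in[t_{j-1},t_j)$. This density is supported in $B_{\Gamma^N\rho}(0)$. By (ii), $X(x')$ stays within $h$ of $X(x)$, so $X_{t_{j-1}}(x')$ is $(j,P_j)$-regular for every $j$. Suppose that $|Y^\rho(y)-X(x')|\le\Gamma^{j-1}\rho$ at time $t_{j-1}$. By Lemma \ref{lem_regular}(iii), this distance is at most $2\kappa r_{k_j}\le\Gamma^j\rho$ on $I_j$, and the integral of $|\nabla b^\rho|$ along $Y^\rho(y)$ over $I_j$ is at most $\kappa^2$. Induction on $j$ proves (iii).
\end{proof}

\subsection{Linearisation at a density point}
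Fix $F$, $L$ and $\bar\rho$ as in Proposition \ref{prop_shadow}. Let $\Lambda=e^L$, and let $\cD\subset[0,T]$ be a countable dense set containing $T$.

\begin{lemma}\label{lem_linear}
For a.e.\ $x\in F$ there is a positive function $\rho=\rho(\nu)=o(\nu)$ such that the diffeomorphisms of $\R^d$
\[
f^\nu_t(z)=\frac{Y^{\rho}_t(x+\nu z)-X_t(x)}\nu,\qquad g^\nu_t=(f^\nu_t)^{-1},
\]
have the following properties as $\nu\downarrow0$.
\begin{enumerate}
\item $\sup_t(|f^\nu_t(0)|+|g^\nu_t(0)|)\to0$. For each $R$ and all small $\nu$, the maps $f^\nu_t$ and $g^\nu_t$ are $\Lambda$-Lipschitz on $B_R(0)$ for all $t$.
\item For $t\in\cD$ there is a matrix $\tilde A_t$ with $\|\tilde A_t\|,\|\tilde A_t^{-1}\|\le\Lambda$, such that $f^\nu_t\to\tilde A_t$ and $g^\nu_t\to\tilde A_t^{-1}$ locally uniformly. The function $\tilde A$ has bounded variation on $\cD$.
\item For $t<T$ let $A_t$ be the limit of $\tilde A_s$ as $s\downarrow t$, $s\in\cD$, $s>t$. For each $R$,
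\[
\int_0^T\sup_{|z|\le R}|f^\nu_t(z)-A_tz|^2\,dt\to0 ,
\]
and $A$ is the approximate differential at $x$ of $y\mapsto X(y)\in L^2((0,T);\R^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop_shadow}(i) and (ii), each $X_t$ is Lipschitz on $F$. By Rademacher's theorem, a.e.\ $x\in F$ is a density point of $F$ at which, for every $t\in\cD$, there is a matrix $\tilde A_t$ with
\begin{equation}\label{eqn_diff}
X_t(x')=X_t(x)+\tilde A_t(x'-x)+o(|x'-x|),\qquad x'\in F .
\end{equation}
At a density point, $\sup_{|y-x|\le r}\dist(y,F)=o(r)$. We can therefore choose $R(\nu)\to\infty$ and $\rho(\nu)=o(\nu)$ such that $\nu R(\nu)\to0$ and every $y\in B_{\nu R(\nu)}(x)$ lies within $\rho$ of some $x'\in F$. For such $y$ and small $\nu$, Proposition \ref{prop_shadow}(iii) and Gronwall's lemma give
\begin{equation}\label{eqn_grad}
\|\nabla Y^\rho_t(y)\|\le\Lambda,\qquad\|\nabla Y^\rho_t(y)^{-1}\|\le\Lambda,\qquad\int_0^T\|\partial_t\nabla Y^\rho_t(y)\|\,dt\le L\Lambda .
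\end{equation}
Also $|f^\nu_t(0)|\le L\rho/\nu$. By the second bound in \eqref{eqn_grad}, the image of $B_{R(\nu)}(0)$ under $f^\nu_t$ contains the ball of centre $f^\nu_t(0)$ and radius $R(\nu)/\Lambda$, and $g^\nu_t$ is $\Lambda$-Lipschitz on that ball. This proves (i).

If $x'\in F$ is within $\rho$ of $x+\nu z$, then
\begin{equation}\label{eqn_close}
\sup_t\big|f^\nu_t(z)-\nu^{-1}(X_t(x')-X_t(x))\big|\le L\rho/\nu .
\end{equation}
With \eqref{eqn_diff}, this gives $f^\nu_t\to\tilde A_t$ locally uniformly for $t\in\cD$. The bounds on $\tilde A_t$ and the convergence of $g^\nu_t$ follow from (i). By the third bound in \eqref{eqn_grad}, the function $t\mapsto f^\nu_t(z)-f^\nu_t(0)$ has variation at most $L\Lambda|z|$. This bound passes to $\tilde A_tz$, and (ii) is proved.

A function of bounded variation differs in $L^1$ from its step approximation on a partition by at most the mesh times the variation. Using partitions with points in $\cD$, we deduce that $f^\nu_t(z)\to A_tz$ in $L^1(0,T)$ for each $z$. By (i) this improves to the convergence in (iii). Finally, take $x'=x+\nu z\in F$ with $|z|=1$ in \eqref{eqn_close}. This gives $\|X(x')-X(x)-A(x'-x)\|_{L^2(0,T)}=o(|x'-x|)$ for $x'\in F$.
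\end{proof}

\section{Selection and Gaussian fluctuations}\label{sec_noise}
We keep $F$, $L$, $\bar\rho$, $\Lambda$ and $\cD$ from the previous section. Since $\e$ was arbitrary, it suffices to prove Theorem \ref{thm_main} for a.e.\ $x\in F$. We often omit $x$ from $X$, $X^\nu$ and $Z^\nu$.

\subsection{The initial layer}
For $m\ge3$ let $\tau_m=2^{-m}T$, $J_m=(\tau_{m+1},\tau_m]$ and $\mu_m=\mu(J_m\times\T^d)$. For $x\in F$ define
\[
G_m(x)=\sup_{0<r\le\bar\rho/2}\ r^{-d}\int_{J_m}|Db_t|(B_r(X_t(x)))\,dt .
\]

\begin{lemma}\label{lem_sum}
Under \eqref{eqn_H}, we have $\sum_m(\log m)^{d/2}G_m(x)<\infty$ for a.e.\ $x\in F$.
\end{lemma}

\begin{proof}
Let $x,x'\in F$ and $r,r'\le\bar\rho/2$. If $\cN(x,r)$ meets $\cN(x',r')$, then $B_{Lr}(x)$ meets $B_{Lr'}(x')$ by Proposition \ref{prop_shadow}(ii). All these tubes lie in $[0,T]\times B_{L+1}(0)$. Vitali's lemma therefore gives
\[
\Leb d(\{x\in F:G_m(x)>a\})\le C\mu_m/a\qquad\text{for all }a>0,
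\]
with $C=C(d,L)$. We add these weak-type bounds as in \cite{SW69}. With $a_m=C(\log m)^{d/2}\mu_m$,
\[
\int_F\min\{1,(\log m)^{d/2}G_m\}\,dx\le m^{-2}+\int_{m^{-2}}^1\frac{a_m}a\,da=m^{-2}+2a_m\log m .
\]
Condition \eqref{eqn_H} implies $\sum_m(\log m)^{1+d/2}\mu_m<\infty$, so the right side is summable.
\end{proof}

\begin{lemma}\label{lem_layer}
For a.e.\ $x\in F$ and every $\eta>0$,
\[
\lim_{s\downarrow0}\ \limsup_{\nu\downarrow0}\ \PP\Big(\sup_{t\le s}|Z^\nu_t|>\eta\Big)=0 .
\]
\end{lemma}

\begin{proof}
By the compression bound, for a.e.\ $x$ we have $\int_0^T|b(t,X_t)|^2dt<\infty$, and $X_t$ is a Lebesgue point of $b_t$ with Lebesgue value $b(t,X_t)$ for a.e.\ $t$. Fix such an $x\in F$ for which Lemma \ref{lem_sum} also holds. Set
\[
R_m=8\sqrt{d\log m},\qquad\ell_m=\nu R_m\sqrt{\tau_m}.
\]
Then $\ell_{m+1}\le\frac45\ell_m$ for $m\ge3$. We take $\nu$ so small that $\ell_3\le\bar\rho/2$.

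\medskip
\textbf{Step 1.} (One time scale) Poincar\'e's inequality on dyadic balls gives, for a.e.\ $t$,
\[
r^{-d}\int_{B_r(X_t)}|b(t,z)-b(t,X_t)|\,dz\le C\sum_{i\ge0}(2^{-i}r)^{1-d}|Db_t|(B_{2^{-i}r}(X_t)).
\]
For $r=\ell_m$, the integral of the right side over $J_m$ is at most $C\ell_mG_m(x)$. Define
\[
D_m=\int_{J_m}|b(t,X^\nu_t)-b(t,X_t)|\,\one_{\{|X^\nu_t-X_t|\le\ell_m\}}\,dt .
\]
Proposition \ref{prop_nash} with $s=t$ yields
\[
\E D_m\le C(\nu^2\tau_m)^{-d/2}\ell_m^{d+1}G_m(x)=CR_m^d\,\ell_m\,G_m(x).
\]
By the Gaussian maximal inequality, $\PP(\nu\sup_{t\le\tau_m}|W_t|>\ell_m/4)\le2d\,e^{-R_m^2/(32d)}=2d\,m^{-2}$. Hence, for $m_0\ge3$, the event
\begin{equation}\label{eqn_event}
\nu\sup_{t\le\tau_m}|W_t|\le\frac{\ell_m}4\quad\text{and}\quad D_m\le\frac{\ell_m}{20}\qquad\text{for all }m\ge m_0
\end{equation}
fails with probability at most $C\sum_{m\ge m_0}(m^{-2}+(\log m)^{d/2}G_m(x))$. This bound does not depend on $\nu$, and it tends to $0$ as $m_0\to\infty$.

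\medskip
\textbf{Step 2.} (All time scales) We claim that on the event \eqref{eqn_event}, almost surely,
\begin{equation}\label{eqn_barrier}
|X^\nu_t-X_t|\le\ell_m\qquad\text{for all }t\in J_m,\ m\ge m_0 .
\end{equation}
Both $b(t,X^\nu_t)$ and $b(t,X_t)$ are square integrable in time, so their integrals over $[0,t]$ are $o(\sqrt t)$. Thus \eqref{eqn_barrier} holds for all $m$ beyond some random index. Suppose that it holds for all indices larger than a given $m\ge m_0$. At time $\tau_{m+1}$ the distance is at most $\ell_{m+1}<\ell_m$. For $t\in J_m$, up to the first time at which it reaches $\ell_m$,
\[
|X^\nu_t-X_t|\le\frac{\ell_m}4+\sum_{m'\ge m}D_{m'}\le\frac{\ell_m}4+\frac{5\ell_m}{20}=\frac{\ell_m}2 .
\]
So $\ell_m$ is not reached on $J_m$, and \eqref{eqn_barrier} follows by downward induction. It gives $\sup_{t\le\tau_{m_0}}|Z^\nu_t|\le R_{m_0}\sqrt{\tau_{m_0}}$, which tends to $0$ as $m_0\to\infty$.
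\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
Fix $x\in F$ for which Lemmas \ref{lem_linear} and \ref{lem_layer} hold. Let $\rho=\rho(\nu)$ and
\[
V_t=\int_0^tA_s^{-1}\,dW_s .
\]
Both parts of the theorem follow from the next statement.

\begin{proposition}\label{prop_response}
As $\nu\downarrow0$, $\sup_{t\le T}|Z^\nu_t-f^\nu_t(V_t)|\to0$ in probability.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$. Below, ``for small $\nu$'' always refers to a deterministic threshold.

\medskip
\textbf{Step 1.} (Choice of parameters) First choose $R$ such that the event
\[
\Omega_0=\{\Lambda(\sup_t|V_t|+8\Lambda)+1<R\}
\]
has probability at least $1-\eta$. Next, by Lemma \ref{lem_layer}, choose $s\in\cD\cap(0,T)$ such that for small $\nu$ the event
\[
\Omega_1=\{|Z^\nu_t|\le\eta\text{ and }|V_t|\le\eta\text{ for all }t\le s\}
\]
has probability at least $1-\eta$. Then choose $\delta\in(0,\eta)$ with
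\begin{equation}\label{eqn_delta}
2C_*s^{-d/2}L(R+2)^d\,\delta\le\eta^2 .
\end{equation}
Finally take a partition $s=s_0<\dots<s_n=T$ with points in $\cD$. For $t\in[s_{i-1},s_i)$ set
\[
H_t=W_t-W_{s_{i-1}},\qquad\hat A_t=\tilde A_{s_i},
\]
and let $H_T=0$, $\hat A_T=\tilde A_T$. As the mesh tends to $0$, we have $\hat A_t^{-1}\to A_t^{-1}$ boundedly for every $t\in[s,T)$. By Doob's inequality and the continuity of $W$, we can fix the partition so that
\[
\Omega_2=\Big\{\sup_t|H_t|\le\delta,\quad\sup_t\Big|\int_s^t(\hat A_{t'}^{-1}-A_{t'}^{-1})\,dW_{t'}\Big|\le\eta\Big\}
\]
has probability at least $1-\eta$. The process $H$ and the event $\Omega_2$ depend only on $W^{(s)}$.

\medskip
\textbf{Step 2.} (The error in the drift) Define
\[
\mathcal E_\nu=\frac1\nu\int_s^T\big|b(t,X^\nu_t)-b^\rho(t,X^\nu_t-\nu H_t)\big|\,\one_{\{|Z^\nu_t|\le R\}}\,dt .
\]
On $\Omega_2$, the function $b^\rho(t,\cdot-\nu H_t)$ is an average of translates of $b_t$ by vectors of length at most $\delta\nu+L\rho$. For small $\nu$ this length is at most $2\delta\nu$, and the translation estimate for $BV$ functions gives
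\[
\int_{B_{R\nu}(X_t)}|b(t,z)-b^\rho(t,z-\nu H_t)|\,dz\le2\delta\nu\,|Db_t|(B_{(R+2)\nu}(X_t)).
\]
By Proposition \ref{prop_nash}, Proposition \ref{prop_shadow}(i) and \eqref{eqn_delta}, for small $\nu$,
\[
\E[\mathcal E_\nu\one_{\Omega_2}]\le C_*(\nu^2s)^{-d/2}\cdot2\delta\cdot\mu(\cN(x,(R+2)\nu))\le\eta^2 .
\]
So the event $\Omega_*=\Omega_0\cap\Omega_1\cap\Omega_2\cap\{\mathcal E_\nu\le\eta\}$ has probability at least $1-4\eta$.

\medskip
\textbf{Step 3.} (Lagrangian coordinates) We work on $\Omega_*$, with $\nu$ small. Let $t^*>s$ be the first time at which $|Z^\nu|=R$, or $t^*=T$ if there is none. For $t\in[s,t^*]$ put
\[
\zeta_t=g^\nu_t(Z^\nu_t-H_t),\qquad\text{that is,}\qquad Y^\rho_t(x+\nu\zeta_t)=X^\nu_t-\nu H_t .
\]
On each interval $[s_{i-1},s_i)$, the curve $X^\nu-\nu H$ is absolutely continuous with derivative $b(t,X^\nu_t)$. As $Y^\rho$ is the flow of $b^\rho$, the chain rule gives there
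\[
\dot\zeta_t=\frac1\nu\,\nabla g^\nu_t(Z^\nu_t-H_t)\big[b(t,X^\nu_t)-b^\rho(t,X^\nu_t-\nu H_t)\big].
\]
By Lemma \ref{lem_linear}(i), $\int_s^{t^*}|\dot\zeta_t|\,dt\le\Lambda\mathcal E_\nu\le\Lambda\eta$.

Write $\Delta_iW=W_{s_i}-W_{s_{i-1}}$, so that $|\Delta_iW|\le\delta$. At a time $s_i\le t^*$ with $i\ge1$, the curve $\zeta$ jumps by
\[
g^\nu_{s_i}(Z^\nu_{s_i})-g^\nu_{s_i}(Z^\nu_{s_i}-\Delta_iW).
\]
This differs from $\tilde A_{s_i}^{-1}\Delta_iW$ by at most $2\sup_{|z|\le R+1}|g^\nu_{s_i}(z)-\tilde A_{s_i}^{-1}z|$. The partition is fixed, so by Lemma \ref{lem_linear}(ii) these errors add up to at most $\eta$ for small $\nu$. Hence, for $t\in[s,t^*]$,
\[
\Big|\zeta_t-\zeta_s-\sum_{s<s_i\le t}\tilde A_{s_i}^{-1}\Delta_iW\Big|\le(\Lambda+1)\eta .
\]
The sum equals $\int_s^t\hat A^{-1}dW-\hat A_t^{-1}H_t$, which is within $(\Lambda+1)\eta$ of $V_t-V_s$. Moreover $|\zeta_s|\le(\Lambda+1)\eta$, $|V_s|\le\eta$ and $|g^\nu_t(Z^\nu_t)-\zeta_t|\le\Lambda\eta$. Adding these bounds,
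\begin{equation}\label{eqn_label}
|g^\nu_t(Z^\nu_t)-V_t|\le8\Lambda\eta\qquad\text{for }t\in[s,t^*].
\end{equation}
The same bound holds for $t\le s$, by the definition of $\Omega_1$ and Lemma \ref{lem_linear}(i).

\medskip
\textbf{Step 4.} (Conclusion) Apply $f^\nu_t$ to \eqref{eqn_label}. By Lemma \ref{lem_linear}(i) and the definition of $\Omega_0$, for $t\le t^*$ we get
\[
|Z^\nu_t|\le\Lambda(\sup_{t'}|V_{t'}|+8\Lambda)+1<R\qquad\text{and}\qquad|Z^\nu_t-f^\nu_t(V_t)|\le8\Lambda^2\eta .
\]
The first inequality forces $t^*=T$. So the second holds on $[0,T]$ with probability at least $1-4\eta$, for all small $\nu$. Since $\Lambda$ does not depend on $\eta$, the proof is complete.
\end{proof}

By Lemma \ref{lem_linear}(i), $\limsup_{\nu\downarrow0}\sup_t|f^\nu_t(V_t)|\le\Lambda\sup_t|V_t|$ almost surely. By Lemma \ref{lem_linear}(iii), $f^\nu_t(V_t)\to A_tV_t$ in $L^2(0,T)$ almost surely. With Proposition \ref{prop_response}, these two facts prove parts (i) and (ii) of Theorem \ref{thm_main}. \qed

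\begin{remark}
Any given time $t$ can be included in $\cD$. Lemma \ref{lem_linear}(ii) then shows that, for a.e.\ $x$, $Z^\nu_t(x)$ converges in probability to the Gaussian vector $\tilde A_tV_t$, where $\tilde A_t$ is the approximate differential of $X_t$ at $x$.
\end{remark}

\subsection{Proof of Corollary \ref{cor_main}}
The function $(\log\log(16T/\tau))^{1+d/2}$ is integrable over $\tau\in(0,T)$. By Fubini's theorem,
\[
\int_0^T|Db_t|(\T^d)\Big(\log\log\frac{16\,T}{|t-s|}\Big)^{1+d/2}dt<\infty\qquad\text{for a.e. }s .
\]
For these $s$, both $b(s+\cdot,\cdot)$ and $-b(s-\cdot,\cdot)$ satisfy \eqref{eqn_H}. The first case gives (i).

For (ii), let $t$ be one of these times. Let $\check X^\nu$ and $\check X$ be the noisy and the regular Lagrangian flow of $-b(t-\cdot,\cdot)$. Then $\theta^\nu(t,x)=\E\,\theta_0(\check X^\nu_t(x))$ and $\theta(t,x)=\theta_0(y)$, where $y=\check X_t(x)$. By Proposition \ref{prop_nash}, for every $a>0$,
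\[
|\theta^\nu(t,x)-\theta(t,x)|\le\frac{C_*}{(\nu^2t)^{d/2}}\int_{B_{a\nu}(y)}|\theta_0(z)-\theta_0(y)|\,dz+2\|\theta_0\|_\infty\,\PP(|\check X^\nu_t(x)-y|\ge a\nu).
\]
For a.e.\ $x$, the point $y$ is a Lebesgue point of $\theta_0$. Let $\nu\downarrow0$, then $a\to\infty$, and use Theorem \ref{thm_main}(i). \qed

\section{Divergence for the Depauw vector field}\label{sec_depauw}
In this section $d=2$, $T=1/2$, and $L^2$ norms are taken for the normalised Lebesgue measure on a period cell. Let $\chi(x)=(-1)^{\lfloor x_1\rfloor+\lfloor x_2\rfloor}$ be the unit chessboard. Depauw's field is
\[
b_{DP}(t,x)=u(2^kx)\qquad\text{for }2^{-k-1}<t\le2^{-k},\quad k\ge1 .
\]
Here $u$ is a $2\Z^2$-periodic, divergence-free $BV_{loc}$ field with $|u|\le2$, constructed in Section \ref{subsec_construction}. It has a measure-preserving flow $\Phi$ with two properties:
\begin{itemize}
\item[(a)] $\Phi_s$ maps each open square $S=y+(-\frac12,\frac12)^2$, $y\in\Z^2$, onto itself, and $(s,x)\mapsto\Phi_s(x)$ is Lipschitz on $[-\frac12,\frac12]\times S$;
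\item[(b)] $\chi(\Phi_{1/2}(x))=-\chi(2x)$ for a.e.\ $x$.
\end{itemize}

\subsection{Survival of the chessboard}
Let $S^\nu_{s,t}f(x)$ be the expectation of $f$ at time $t$ along the solution of \eqref{eqn_SDE} with drift $b_{DP}$, started from $x$ at time $s$. As a function of $(s,x)$ it solves
\begin{equation}\label{eqn_back}
\partial_s\theta+b_{DP}\cdot\nabla\theta+\tfrac{\nu^2}2\Delta\theta=0 .
\end{equation}
The operators $S^\nu_{s,t}$ preserve the mean and are contractions on $L^2(\T^2)$. Put
\[
\chi_k(x)=(-1)^k\chi(2^kx),\qquad\theta^\nu(s)=S^\nu_{s,1/2}\,\chi_1 .
\]

\begin{lemma}\label{lem_chess}
There is $C_1\ge1$ such that $\|\theta^\nu(2^{-k})-\chi_k\|_2\le C_1(2^k\nu^2)^{1/4}$ for all $k\ge1$ and $\nu>0$.
\end{lemma}

\begin{proof}
By the semigroup and contraction properties, it suffices to prove
\begin{equation}\label{eqn_stage}
\|S^\nu_{2^{-k-1},2^{-k}}\,\chi_k-\chi_{k+1}\|_2\le C\e^{1/4},\qquad\e=2^k\nu^2,
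\end{equation}
and to sum a geometric series. We may assume $\e\le1$. Rescale space and time by $2^k$ and use (b). The left side of \eqref{eqn_stage} becomes $\|\theta(0)-\chi\circ\Phi_{1/2}\|_2$, where
\[
\partial_s\theta+u\cdot\nabla\theta+\tfrac\e2\Delta\theta=0\quad\text{for }0<s<\tfrac12,\qquad\theta(\tfrac12)=\chi .
\]
Let $\mathcal G$ be the union of the lines on which $2x_1$ or $2x_2$ is an integer. For $\ell\in(0,1]$ set
\[
\chi^\ell=\chi\,\min\{1,\dist(\cdot,\mathcal G)/\ell\},\qquad\vartheta(s)=\chi^\ell\circ\Phi_{1/2-s}.
\]
Then $\|\chi-\chi^\ell\|_2^2\le C\ell$. Since $\chi^\ell$ vanishes on the boundaries of the squares in (a), $\vartheta$ is a Lipschitz solution of $\partial_s\vartheta+u\cdot\nabla\vartheta=0$, and $\|\nabla\vartheta(s)\|_2^2\le C/\ell$. Therefore
\[
\frac d{ds}\|\theta-\vartheta\|_2^2=\e\big(\|\nabla\theta\|_2^2-\langle\nabla\theta,\nabla\vartheta\rangle\big)\ge-\frac\e4\|\nabla\vartheta\|_2^2 .
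\]
Integrating, and using that $\Phi_{1/2}$ preserves measure, we obtain $\|\theta(0)-\chi\circ\Phi_{1/2}\|_2^2\le C(\ell+\e/\ell)$. Take $\ell=\sqrt\e$.
\end{proof}

\begin{lemma}\label{lem_survive}
$\liminf_{\nu\downarrow0}\|\theta^\nu(0)\|_2>0$.
\end{lemma}

\begin{proof}
Let $a=(2C_1)^{-4}$ and write $\theta=\theta^\nu$. For small $\nu$ choose $k\ge2$ with $a/2<2^k\nu^2\le a$, and set $\tau=2^{-k}$, so that $\tau\le2\nu^2/a$. By Lemma \ref{lem_chess}, $\|\theta(\tau)\|_2\ge1/2$. Equation \eqref{eqn_back} gives $\frac d{ds}\|\theta\|_2^2=\nu^2\|\nabla\theta\|_2^2$, and $\|\theta\|_2\le1$. So there is $s_*\in[\tau,2\tau]$ at which $\|\theta\|_2\ge1/2$ and the quotient
\[
N=\frac{\nu^2\|\nabla\theta\|_2^2}{2\|\theta\|_2^2}
\]
is at most $2/\tau$.

We use the Dirichlet quotient argument for backward uniqueness \cite{BT73}. As the drift is bounded and $\theta(s_*)\in H^1$, we have $\theta\in L^2_sH^2_x\cap H^1_sL^2_x$ on $(0,s_*)$. Put $\mathcal R=-\frac{\nu^2}2\Delta\theta-N\theta$, which is orthogonal to $\theta$. As long as $\theta\ne0$,
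\[
-\frac{dN}{ds}=\frac{-2\|\mathcal R\|_2^2+2\langle\mathcal R,b_{DP}\cdot\nabla\theta\rangle}{\|\theta\|_2^2}\le\frac{\|b_{DP}\cdot\nabla\theta\|_2^2}{2\|\theta\|_2^2}\le\frac{4N}{\nu^2}.
\]
Since $s_*\le4\nu^2/a$, it follows that $N\le2e^{16/a}/\tau$ for $s\le s_*$. Now $\frac d{ds}\log\|\theta\|_2^2=2N$. Hence $\theta$ does not vanish on $[0,s_*]$, and $\|\theta(0)\|_2^2\ge\frac14\exp(-8e^{16/a})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_depauw}]
Let $w_n=\theta^{\nu_n}(0)$. These functions have mean zero and are bounded by $1$. For each fixed $k$, Lemma \ref{lem_chess} gives
\[
\|w_n-S^{\nu_n}_{0,2^{-k}}\,\chi_k\|_2\to0 .
\]
The function $S^{\nu_n}_{0,2^{-k}}\chi_k$ is $2^{1-k}\Z^2$-periodic, because $\chi_k$ is, and so is $b_{DP}(t,\cdot)$ for $t\le2^{-k}$. Thus every weak limit point of $(w_n)$ or of $(w_n^2)$ is invariant under all dyadic translations, and is constant. It follows that $w_n\rightharpoonup0$. By Lemma \ref{lem_survive}, along a subsequence $w_n^2\rightharpoonup c$ for a constant $c>0$.

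Let $G$ be the Borel set of $x$ for which the laws of $X^{\nu_n}_{1/2}(x)$ converge. For continuous $f$, the sequence $S^{\nu_n}_{0,1/2}f$ converges in $L^2(G)$ by dominated convergence. By density and the contraction property, the same is true for $f=\chi_1$. So $w_n$ converges strongly in $L^2(G)$, and its limit is $0$. Therefore $c\,\Leb2(G)=\lim\int_Gw_n^2\,dx=0$.
\end{proof}

\subsection{Construction of the Depauw vector field}\label{subsec_construction}
We recall the construction of \cite{Dep03}, in the form used in \cite{DLG22,Pit25}, up to normalisation. Let $|x|_\infty=\max\{|x_1|,|x_2|\}$ and $\psi(x)=2\min\{|x|_\infty,\frac12\}^2$. The field $w=(-\partial_2\psi,\partial_1\psi)$ is divergence-free and $BV$, satisfies $|w|\le2$, and vanishes outside $[-\frac12,\frac12]^2$. Define
\[
u(x)=\sum_{y\in\Z^2,\ y_1+y_2\text{ even}}w(x-y).
\]
Let $\omega$ be the anticlockwise arclength parametrisation of $\{|x|_\infty=1\}$. The flow of $w$ maps the point $r\,\omega(\varphi)$, $r<1/2$, to $r\,\omega(\varphi+4s)$. It preserves area and is Lipschitz in $(s,x)$ on the open square, which gives (a). At time $s=1/2$ it is the rotation by $\pi/2$.

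For $y\in\Z^2$ and a.e.\ $z\in(-\frac12,\frac12)^2$, we have
\[
\chi(y+z)=(-1)^{y_1+y_2}\sgn(z_1z_2),\qquad\chi(2(y+z))=\sgn(z_1z_2).
\]
The map $\Phi_{1/2}$ reverses the sign of $z_1z_2$ when $y_1+y_2$ is even, and is the identity when $y_1+y_2$ is odd. In both cases $\chi(\Phi_{1/2}(y+z))=-\sgn(z_1z_2)$, which is (b).

\end{document}
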